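\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rep}{\operatorname{rep}}

\begin{document}

\title{Exceptional collections of line bundles on wonderful varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the wonderful variety of any arrangement of linear subspaces, for the maximal building set, has a full exceptional collection of line bundles. The collection is indexed by standard monomials and is permuted by the symmetries of the arrangement. It splits the derived category into one block for each degree of the Chow ring, and each block is the derived category of a poset. We also show that a full strong exceptional collection of line bundles need not exist.
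\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $r \ge 1$ over an algebraically closed field $\Bbbk$ of any characteristic. An \emph{arrangement} in $V$ is a finite set $\cL$ of subspaces which contains $0$ and $V$ and is closed under sums. Its elements are called \emph{flats}. We order them by inclusion and set $\rk(F) = \dim F$. We view $V$ as the space of linear forms on $\PP(V) = \operatorname{Proj} \operatorname{Sym} V$, so a flat $F$ cuts out a linear subspace $\PP(V/F)$ of codimension $\rk(F)$. An essential hyperplane arrangement gives an example: take the spans of all subsets of the defining equations.

\begin{definition}
The \emph{wonderful variety} $W(\cL)$ is the closure of the image of the rational map
$$\PP(V) \dashrightarrow \prod_{0 \neq F \in \cL} \PP(F).$$
\end{definition}

This is the projective model of De Concini and Procesi \cite{DCP95} for the maximal building set. It is obtained from $\PP(V)$ by blowing up the strict transforms of the $\PP(V/F)$ in order of increasing dimension. Each flat $F \neq 0, V$ contributes an exceptional divisor $D_F$, and $D_F$ meets $D_G$ only if $F$ and $G$ are comparable. For $F \neq 0$, let $h_F$ be the pullback of the hyperplane class of $\PP(F)$. For a hyperplane arrangement, the Chow ring of $W(\cL)$ is the Chow ring of the underlying matroid \cite{FY04}. The augmented wonderful varieties of \cite{BHMPW22} also have this form, with nonzero flats $F \oplus \Bbbk \subseteq V \oplus \Bbbk$.

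Let $X$ be a smooth projective variety, with bounded derived category of coherent sheaves $\Db(X)$. A sequence $L_1, \dotsc, L_n$ of objects is an \emph{exceptional collection} if $\Ext^{\bullet}(L_i, L_i) = \Bbbk$ for all $i$ and $\Ext^{\bullet}(L_j, L_i) = 0$ for $i < j$. It is \emph{full} if it generates $\Db(X)$, and \emph{strong} if $\Ext^p(L_i, L_j) = 0$ for all $i, j$ and all $p \neq 0$. The model example is Beilinson's collection $\cO, \dotsc, \cO(r-1)$ on $\PP(V)$ \cite{Bei78}. We answer the question of whether every wonderful variety has, like $\PP(V)$, a full exceptional collection made of line bundles.

For a function $\delta \colon \cL \to \ZZ$ with $\delta(0) = 0$, define a line bundle on $W(\cL)$ by
$$L(\delta) = \cO\Big(\delta(V) h_V - \sum_{G \neq 0, V} \delta(G) D_G\Big).$$

\begin{definition}
A \emph{standard monomial} is a formal product $\mu = h_{F_1}^{a_1} \dotsb h_{F_\ell}^{a_\ell}$, where $\ell \ge 0$, the flats satisfy $0 = F_0 < F_1 < \dotsb < F_\ell$, and $0 < a_i < \rk(F_i) - \rk(F_{i-1})$. Its \emph{degree} is $a_1 + \dotsb + a_\ell$. We set $L_\mu = L(m_\mu)$, where
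\begin{equation}\label{eq:mmu}
m_\mu(G) = \max_{0 \le i \le \ell} \big(a_1 + \dotsb + a_i - \rk(F_i + G) + \rk(G)\big).
\end{equation}
Let $P_k$ be the set of standard monomials of degree $k$, partially ordered by $\mu \le \nu$ if $m_\mu(G) \le m_\nu(G)$ for all flats $G$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cL$ be an arrangement, and let $\mu$ and $\nu$ be standard monomials.
\begin{enumerate}
\item If $\deg \nu > \deg \mu$, then $\Ext^{\bullet}(L_\nu, L_\mu) = 0$.
\item If $\deg \nu = \deg \mu$, then
$$\Ext^p(L_\nu, L_\mu) = \begin{cases} \Bbbk & \text{if } p = 0 \text{ and } \nu \ge \mu, \\ 0 & \text{otherwise.} \end{cases}$$
\item The line bundles attached to the standard monomials generate $\Db(W(\cL))$.
\end{enumerate}
They therefore form a full exceptional collection when listed by increasing degree, with $\nu$ before $\mu$ whenever $\nu > \mu$ in some $P_k$. Every element of $\operatorname{GL}(V)$ which preserves $\cL$ permutes this collection.
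\end{theorem}

The collection is strong in each degree, but usually not as a whole. This cannot be repaired by choosing other line bundles.

\begin{theorem}\label{thm:notstrong}
Let $d \ge 4$, and let $X$ be the blow-up of $\PP^d$ at $N \ge d + 2$ distinct collinear points. Then $X$ is a wonderful variety which has no full strong exceptional collection of line bundles.
\end{theorem}

It is well known that $W(\cL)$ has some full exceptional collection, by Orlov's blow-up formula \cite{Orl92}. That formula produces torsion sheaves, and they cannot always be traded for line bundles. For instance, Efimov found smooth toric Fano varieties with no full exceptional collection of line bundles \cite{Efi14}, although their Grothendieck groups, like those of wonderful varieties \cite{LLPP24}, are spanned by line bundles.

To our knowledge, the existence of a full exceptional collection of line bundles on $W(\cL)$ was known only in special cases. For $r = 3$ it holds because every smooth projective rational surface has one \cite{HP11}. Manin and Smirnov gave a criterion for carrying a collection of vector bundles through a blow-up of codimension two, and they applied it to $\overline{M}_{0,6}$ \cite{MS12}. For the coordinate hyperplanes, $W(\cL)$ is the permutohedral variety. There Castravet and Tevelev built an invariant full exceptional collection out of torsion sheaves and line bundles, the latter including the duals of $L_\mu$ for $\mu = h_V^a$ \cite{CT20}.

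The closest earlier work is that of Sanchez \cite{San23}, who constructed invariant full strong exceptional collections of nef line bundles on the permutohedral, stellahedral, and type $B$ permutohedral varieties. On the permutohedral variety his line bundles, which come from Schubert matroids, are the $L_\mu$. He obtains exceptionality from the contractibility of differences of polytopes, and fullness by lifting valuative relations \cite{DF10} to exact complexes. Our proof also uses a contractibility statement and exact sequences of line bundles. However, $W(\cL)$ is rarely toric and the $L_\mu$ need not be nef, so polytopes are not available.

For a matroid, the standard monomials are a basis of the Chow ring \cite{FY04,BES24}, and the functions $\rk - m_\mu$ are the rank functions of the relative nested quotients of \cite{BES24}. Larson \cite{Lar24} proves the basis theorem by straightening monomials until their flats form a chain, and by computing a triangular pairing through restriction to boundary divisors. We use versions of both techniques for line bundles.

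We treat only the maximal building set. In particular, we do not settle the corresponding question for $\overline{M}_{0,n}$ with $n \ge 7$.

\medskip
The proof works with a larger family of line bundles $L(m)$, where $m$ runs over what we call admissible functions. This family is large enough that Orlov's formula shows it generates $\Db(W(\cL))$. It is small enough that there are no extensions from higher degree to lower degree, and that extensions within a degree are the cohomology of a poset of flats. Koszul complexes then straighten each $L(m)$ into standard line bundles, for which this poset is empty or contractible.

\medskip
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:blocks}, we identify the blocks of the resulting semiorthogonal decomposition and show that they satisfy a form of Poincar\'e duality. Theorem~\ref{thm:notstrong} is proved in Section~\ref{sec:strong}.

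\subsection*{Notation}
All functions on $\cL$ are integer-valued and vanish at $0$. For a nonzero flat $G$, we write $e_G$ for the indicator function of $\{G\}$. A flat is \emph{proper} if it is not $V$. The subcategory \emph{generated} by some objects is the smallest strictly full triangulated subcategory containing them. A sheaf is \emph{acyclic} if all of its cohomology groups vanish, including $H^0$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Straightening line bundles}

We call a function $m$ on $\cL$ \emph{admissible} if $m$ and $\rk - m$ are both order-preserving and $m(G) < \rk(G)$ for all $G \neq 0$. Its \emph{degree} is $m(V)$. An admissible function is nonnegative. Comparing both $F$ and $G$ with $F + G$ shows that it satisfies
\begin{equation}\label{eq:lower}
m(G) \ge m(F) - \rk(F + G) + \rk(G) \quad \text{for all } F, G \in \cL.
\end{equation}
Let $\cA_k \subseteq \Db(W(\cL))$ be the subcategory generated by the $L_\mu$ with $\mu \in P_k$.

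\begin{proposition}\label{prop:straighten}
If $m$ is admissible of degree $k$, then $L(m)$ lies in $\cA_k$.
\end{proposition}

The proof needs an intrinsic description of the functions $m_\mu$, which the next two lemmas provide.

\begin{lemma}\label{lem:hull}
Let $T$ be a set of flats containing $0$. Let $s \colon T \to \ZZ$ satisfy $s(0) = 0$ and $s(F) < \rk(F)$ for $F \neq 0$. Then
$$\hat{s}(G) = \max_{F \in T} \big(s(F) - \rk(F + G) + \rk(G)\big)$$
is admissible. It is the smallest admissible function which is at least $s$ on $T$.
\end{lemma}

\begin{proof}
The term indexed by $F$ is $t_F(G) = s(F) - \dim F/(F \cap G)$, which is order-preserving in $G$. The function $\rk(G) - t_F(G) = \rk(F + G) - s(F)$ is order-preserving as well, and it is positive for $G \neq 0$. These properties pass to the maximum of the $t_F$, and $\hat{s}(0) = 0$. So $\hat{s}$ is admissible. We have $\hat{s}(F) \ge t_F(F) = s(F)$ for $F \in T$, and minimality follows from \eqref{eq:lower}.
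\end{proof}

Let $m$ be admissible. A nonzero flat $G$ is a \emph{corner} of $m$ if
$$m(F) < m(G) \text{ for all } F < G, \quad \text{and} \quad \rk(G) - m(G) < \rk(H) - m(H) \text{ for all } H > G.$$
Equivalently, $m - e_G$ is admissible.

\begin{lemma}\label{lem:chain}
The map $\mu \mapsto m_\mu$ is a degree-preserving bijection from the standard monomials to the admissible functions whose corners form a chain. If $\mu = h_{F_1}^{a_1} \dotsb h_{F_\ell}^{a_\ell}$, then the corners of $m_\mu$ are $F_1, \dotsc, F_\ell$, and $m_\mu(F_j) = a_1 + \dotsb + a_j$.
\end{lemma}

\begin{proof}
Set $s_i = a_1 + \dotsb + a_i$. Both $s_i$ and $\rk(F_i) - s_i$ are strictly increasing in $i$, starting from $0$. By Lemma~\ref{lem:hull}, $m_\mu$ is the smallest admissible function whose value at each $F_i$ is at least $s_i$. Its degree is $s_\ell$.

Let $t_i$ be the $i$th term in \eqref{eq:mmu}, and fix $j \ge 1$. We have $t_j(F_j) = s_j$ and $t_i(F_j) < s_j$ for $i \neq j$, so $m_\mu(F_j) = s_j$. If $F < F_j$, then $t_j(F) < s_j$, and $t_i(F) \le t_i(F_j) < s_j$ for $i \neq j$. If $H > F_j$, then for every $i$ we have
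$$\rk(H) - t_i(H) = \rk(F_i + H) - s_i > \rk(F_j) - s_j.$$
Indeed, the middle expression is at least $\rk(H) - s_j$ when $i \le j$, and at least $\rk(F_i) - s_i$ when $i > j$. Hence $F_j$ is a corner. If $G$ were any other corner, then $m_\mu - e_G$ would contradict the minimality of $m_\mu$. This proves the second statement, and with it injectivity.

Now let $m$ be admissible with corners $F_1 < \dotsb < F_\ell$. Set $F_0 = 0$ and $a_i = m(F_i) - m(F_{i-1})$. Then $a_i > 0$ because $F_i$ is a corner. Also $a_i < \rk(F_i) - \rk(F_{i-1})$, by admissibility if $i = 1$ and because $F_{i-1}$ is a corner if $i > 1$. We get a standard monomial $\mu$ with $m \ge m_\mu$.

Suppose $m \neq m_\mu$. Among the flats $G$ with $m(G) > m_\mu(G)$, pick one which maximizes $2m(G) - \rk(G)$. It is nonzero and is not a corner of $m$. So either there is $G' < G$ with $m(G') = m(G)$, or there is $G' > G$ with $m(G') - m(G) = \rk(G') - \rk(G)$. In both cases $m(G') > m_\mu(G')$, since $m_\mu$ is admissible, and $2m(G') - \rk(G') > 2m(G) - \rk(G)$. This contradicts the choice of $G$.
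\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:straighten}]
We induct on $\sum_G m(G)$. By Lemma~\ref{lem:chain}, we may assume that $m$ has incomparable corners $F$ and $G$. Both are proper, and $G$ is still a corner of $m - e_F$. So $m - e_F$, $m - e_G$, and $m - e_F - e_G$ are admissible of degree $k$. The divisors $D_F$ and $D_G$ are disjoint, so the Koszul complex
$$0 \to L(m) \to L(m - e_F) \oplus L(m - e_G) \to L(m - e_F - e_G) \to 0$$
is exact. Its last two terms lie in $\cA_k$ by induction, and hence so does $L(m)$.
\end{proof}

\subsection{Restriction to boundary divisors}

For a proper nonzero flat $G$, let $\cL^G = \{F \in \cL : F \le G\}$ and $\cL_G = \{F/G : F \in \cL, \, F \ge G\}$. These are arrangements in $G$ and in $V/G$. We need the following standard facts, for which see \cite[Sections 3--5]{DCP95} and \cite{Li09}.

\begin{enumerate}
\item[(W1)] The variety $W(\cL)$ is smooth. Let $G$ be a proper nonzero flat of smallest rank. Then the projection $W(\cL) \to W(\cL \setminus \{G\})$ is the blow-up of the strict transform of $\PP(V/G)$, which is isomorphic to $W(\cL_G)$. The exceptional divisor is $D_G$.
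\item[(W2)] The $D_F$ form a simple normal crossings divisor. An intersection of some of them is nonempty exactly when their flats form a chain, and it is then a product of wonderful varieties.
\item[(W3)] For $F \neq 0$, we have $h_F = h_V - \sum_{F \le G < V} D_G$ in the Picard group.
\item[(W4)] There is an isomorphism $D_G \cong W(\cL^G) \times W(\cL_G)$. If $F \le G$, the projection $D_G \to \PP(F)$ comes from the first factor. Otherwise it comes from the second factor, through the linear subspace $\PP((F + G)/G) \subseteq \PP(F)$.
\end{enumerate}

By (W1), $W(\cL) \to \PP(V)$ is a composition of blow-ups with smooth centers, so
\begin{equation}\label{eq:base}
H^{\bullet}(W(\cL), \cO(a h_V)) = H^{\bullet}(\PP(V), \cO(a)) \quad \text{for all } a \in \ZZ.
\end{equation}
For a function $\delta$ on $\cL$, let $\delta^G$ be its restriction to $\cL^G$. Define $\delta_G$ on $\cL_G$ by $\delta_G(F/G) = \delta(F) - \delta(G)$.

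\begin{lemma}\label{lem:restrict}
For any function $\delta$ and any proper nonzero flat $G$, there is an exact sequence
$$0 \to L(\delta + e_G) \to L(\delta) \to L(\delta^G) \boxtimes L(\delta_G) \to 0,$$
where the last term is a line bundle on $D_G$.
\end{lemma}

\begin{proof}
As $L(e_G) = \cO(-D_G)$, we must show that $L(\delta)|_{D_G} \cong L(\delta^G) \boxtimes L(\delta_G)$. Both sides are additive in $\delta$. The indicator functions of the intervals $[F, V]$ with $F \neq 0$ are a basis for the group of functions, so we may take $\delta$ to be one of them. Then $L(\delta) = \cO(h_F)$ by (W3). If $F \le G$, then $L(\delta^G) = \cO(h_F)$ and $\delta_G = 0$. Otherwise $\delta^G = 0$ and $L(\delta_G) = \cO(h_{(F + G)/G})$. In each case the claim follows from (W4).
\end{proof}

\subsection{Vanishing of cohomology}

We call a function $\delta$ \emph{tame} if
\begin{enumerate}
\item[(T1)] $\delta(H) > -\rk(H)$ for all $H \neq 0$, and
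\item[(T2)] $\delta(H) - \delta(F) \ge \rk(F) - \rk(H)$ whenever $F < H$ and $\delta(F) > 0$.
\end{enumerate}
A difference of two admissible functions is tame. Let $S(\delta)$ be the poset of flats on which $\delta$ is positive. We write $\widetilde{H}^{\bullet}(S(\delta))$ for the reduced cohomology of its order complex with coefficients in $\Bbbk$, so that $\widetilde{H}^{-1}(\emptyset) = \Bbbk$.

\begin{proposition}\label{prop:vanishing}
Let $\delta$ be tame.
\begin{enumerate}
\item If $\delta(V) < 0$, then $L(\delta)$ is acyclic.
\item If $\delta(V) = 0$, then $H^p(W(\cL), L(\delta)) \cong \widetilde{H}^{p-1}(S(\delta))$ for all $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
By induction, we may assume that (1) holds for vector spaces of dimension less than $r$. Set $c = 0$ in case (1) and $c = 1$ in case (2), so that $\delta(V) < c$. We describe two moves which preserve tameness and the cohomology of $L(\delta)$.

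\smallskip
\textbf{Raising}: Suppose that $\delta(G) < 0$ for a proper flat $G$. Then $\delta^G$ is tame and is negative on $G$, so $L(\delta^G)$ is acyclic. By Lemma~\ref{lem:restrict} and the K\"unneth formula, $L(\delta + e_G)$ and $L(\delta)$ have the same cohomology. The function $\delta + e_G$ is tame, as $G$ does not lie in $S(\delta + e_G)$.

\smallskip
\textbf{Lowering}: Suppose that $\delta(G) > c$ for some flat $G$, and take $G$ minimal with this property. It is proper and nonzero. Set $\epsilon = \delta - e_G$. We have $\epsilon(G) \ge c \ge \epsilon(F)$ for all $F < G$, so (T1) and (T2) hold for $\epsilon$ when $H = G$. The other inequalities are inherited from $\delta$, so $\epsilon$ is tame.

For $H > G$, we have
$$\epsilon_G(H/G) = \delta(H) - \delta(G) + 1.$$
Condition (T2) for $\delta$ with $F = G$ gives (T1) for $\epsilon_G$. If $\epsilon_G(F/G) > 0$, then $\delta(F) \ge \delta(G) > 0$, so (T2) for $\epsilon_G$ also follows from (T2) for $\delta$. Finally, $\epsilon_G(V/G) < 0$ because $\delta(V) < c < \delta(G)$. Therefore $L(\epsilon_G)$ is acyclic. Lemma~\ref{lem:restrict}, applied to $\epsilon$, shows that $L(\delta)$ and $L(\epsilon)$ have the same cohomology.

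\smallskip
After finitely many moves, $0 \le \delta(G) \le c$ for every proper flat $G$. In case (1), we are left with $\cO(\delta(V) h_V)$, where $-r < \delta(V) < 0$. This is acyclic by \eqref{eq:base}.

In case (2), the moves do not change $S = S(\delta)$, and we are left with $\cO(-\sum_{G \in S} D_G)$. By (W2), this sheaf has the right resolution
$$\cO \to \bigoplus_{G \in S} \cO_{D_G} \to \bigoplus_{F < G \text{ in } S} \cO_{D_F \cap D_G} \to \dotsb.$$
By (W2) and \eqref{eq:base}, the cohomology of each summand is $\Bbbk$ in degree $0$. Taking global sections gives the augmented cochain complex of the order complex of $S$, shifted by one.
\end{proof}

\begin{lemma}\label{lem:contractible}
Let $\mu$ be a standard monomial, and let $m$ be admissible. Then $S(m_\mu - m)$ is empty or contractible.
\end{lemma}

\begin{proof}
Write $\mu = h_{F_1}^{a_1} \dotsb h_{F_\ell}^{a_\ell}$ and $S = S(m_\mu - m)$. Let $G \in S$. By \eqref{eq:mmu} and Lemma~\ref{lem:chain}, there is an index $j$ with
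$$m_\mu(G) = m_\mu(F_j) - \rk(F_j + G) + \rk(G).$$
Comparing with \eqref{eq:lower} for $m$, we find that $F_j \in S$. In particular, if $S$ is nonempty, there is a smallest flat $F$ among $F_1, \dotsc, F_\ell$ which lies in $S$.

With $G$ and $j$ as above, we have $F \le F_j$, so $F_j + (F + G) = F_j + G$. Applying \eqref{eq:lower} to $m_\mu$ gives
\begin{align*}
m_\mu(F + G) &\ge m_\mu(F_j) - \rk(F_j + G) + \rk(F + G) \\
&= m_\mu(G) + \rk(F + G) - \rk(G) \\
&> m(G) + \rk(F + G) - \rk(G) \ge m(F + G).
\end{align*}
Thus $G \mapsto F + G$ is an order-preserving map from $S$ to itself, and $G \le F + G \ge F$. Comparable order-preserving maps are homotopic \cite[1.3]{Qui78}, so the identity of $S$ is homotopic to a constant map.
\end{proof}

\subsection{Fullness and exceptionality}

We use the following consequence of Orlov's formula \cite[Theorem 4.3]{Orl92}. Let $\pi \colon \widetilde{Y} \to Y$ be the blow-up of a smooth projective variety along a smooth subvariety $Z$ of codimension $c$. Let $i \colon D \to \widetilde{Y}$ be the exceptional divisor, with projection $p \colon D \to Z$. Then $\Db(\widetilde{Y})$ is generated by
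\begin{equation}\label{eq:orlov}
\pi^* \Db(Y) \otimes \cO(-(c-1)D) \quad \text{and} \quad \mathcal{B}_j = i_* p^* \Db(Z) \otimes \cO(-jD) \text{ for } 0 \le j \le c - 2.
\end{equation}
This is the usual statement tensored with $\cO(-(c-1)D)$. It holds trivially when $c = 1$.

\begin{proposition}\label{prop:generate}
The line bundles $L(m)$, for $m$ admissible, generate $\Db(W(\cL))$.
\end{proposition}

\begin{proof}
We induct on the number of flats. If $\cL = \{0, V\}$, these line bundles are Beilinson's collection. Otherwise, let $G$ be a proper nonzero flat of smallest rank $c$, and set $\cL' = \cL \setminus \{G\}$. Both $\cL'$ and $\cL_G$ have fewer flats than $\cL$. By (W1), \eqref{eq:orlov} applies to $\pi \colon W(\cL) \to W(\cL')$. By (W4), $p$ is the second projection of $D_G = \PP(G) \times W(\cL_G)$. By Lemma~\ref{lem:restrict}, $\cO(-D_G)$ has degree $1$ on the first factor. So $\mathcal{B}_j$ consists of the objects $i_*(\cO(j) \boxtimes \mathcal{E})$ with $\mathcal{E} \in \Db(W(\cL_G))$. Let $\mathcal{T}$ be the subcategory generated by the $L(m)$ with $m$ admissible.

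\smallskip
We first show that $\mathcal{B}_{j-1} \subseteq \mathcal{T}$ for $1 \le j \le c - 1$. Let $n$ be admissible on $\cL_G$. Apply Lemma~\ref{lem:hull} with $T = \{0\} \cup [G, V]$ and $s(F) = j + n(F/G)$ for $F \ge G$. This gives an admissible function $m$ on $\cL$, and \eqref{eq:lower} for $n$ shows that $m(F) = j + n(F/G)$ for all $F \ge G$.

The flat $G$ is a corner of $m$. Indeed, the only flat below it is $0$, and $m(G) = j > 0$. For $H > G$, we have
$$\rk(H) - m(H) = (c - j) + \big(\rk(H/G) - n(H/G)\big) > c - j.$$
So $\mathcal{T}$ contains $L(m)$ and $L(m - e_G)$. By Lemma~\ref{lem:restrict}, it contains $i_*(\cO(j-1) \boxtimes L(n + u))$, where $u$ takes the value $1$ on every nonzero flat of $\cL_G$. By induction the $L(n)$ generate $\Db(W(\cL_G))$, and so do their twists by the fixed line bundle $L(u)$. Hence $\mathcal{B}_{j-1} \subseteq \mathcal{T}$.

\smallskip
Now let $m'$ be admissible on $\cL'$. Let $m_j$ be its extension to $\cL$ with $m_j(G) = j$. We have $\pi^* L(m') = L(m_0)$, by (W3) and the identities $\pi^* h_F = h_F$ for nonzero $F \in \cL'$. Lemma~\ref{lem:hull} with $T = \cL'$ and $s = m'$ gives an admissible function on $\cL$, which extends $m'$ by \eqref{eq:lower}. So $L(m_j) \in \mathcal{T}$ for at least one $j$ with $0 \le j \le c - 1$.

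For $0 \le j \le c - 2$, the cokernel of $L(m_{j+1}) \to L(m_j)$ lies in $\mathcal{B}_j \subseteq \mathcal{T}$. It follows that $\mathcal{T}$ contains
$$L(m_{c-1}) = \pi^* L(m') \otimes \cO(-(c-1)D_G).$$
By induction the $L(m')$ generate $\Db(W(\cL'))$, so $\mathcal{T}$ contains everything in \eqref{eq:orlov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Ext^p(L_\nu, L_\mu) = H^p(W(\cL), L(\delta))$, where $\delta = m_\mu - m_\nu$. By Lemma~\ref{lem:chain}, $\delta$ is tame and $\delta(V) = \deg \mu - \deg \nu$. Part (1) now follows from Proposition~\ref{prop:vanishing}(1). The poset $S(\delta)$ is empty exactly when $m_\nu \ge m_\mu$, so part (2) follows from Proposition~\ref{prop:vanishing}(2) and Lemma~\ref{lem:contractible}. Part (3) follows from Propositions~\ref{prop:straighten} and~\ref{prop:generate}.

An element of $\operatorname{GL}(V)$ which preserves $\cL$ acts on $W(\cL)$, fixing $h_V$ and permuting the $D_G$ as it permutes the flats. Formula \eqref{eq:mmu} involves only ranks and sums, so the $L_\mu$ are permuted as well.
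\end{proof}

\begin{example}\label{ex:P3}
Take finitely many points $p$ and lines $\ell$ in $\PP^3$, such that every intersection point of two of the lines is among the points. Write $H = h_V$ and $\Sigma = \sum_p D_p$. The standard monomials and the divisors of their line bundles are as follows.
$$\begin{array}{ll@{\qquad}ll}
1 & 0 & h_p^2 & 2H - \Sigma - D_p - \sum_{\ell \ni p} D_\ell \\[2pt]
h_\ell & H - D_\ell - \sum_{p \in \ell} D_p & h_\ell h_V & 2H - \Sigma - D_\ell \\[2pt]
h_p & H - D_p & h_V^2 & 2H - \Sigma \\[2pt]
h_V & H & h_V^3 & 3H - 2\Sigma - \sum_\ell D_\ell
\end{array}$$
Five general points and the ten lines joining them give Kapranov's model of $\overline{M}_{0,6}$ \cite{Kap93}. We obtain an $S_5$-invariant full exceptional collection of $34$ line bundles on it.
\end{example}

\section{A decomposition by degree}\label{sec:blocks}

Theorem~\ref{thm:main} lifts the grading of the Chow ring to the derived category. For a finite poset $P$, let $\rep P$ be the category of functors from $P$ to finite-dimensional vector spaces. Equivalently, it is the category of finite-dimensional modules over the incidence algebra of $P$.

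\begin{corollary}\label{cor:sod}
There is a semiorthogonal decomposition
$$\Db(W(\cL)) = \langle \cA_0, \cA_1, \dotsc, \cA_{r-1} \rangle, \quad \text{with } \cA_k \simeq \Db(\rep P_k).$$
\end{corollary}

\begin{proof}
The decomposition comes from grouping the full exceptional collection by degree. If $\nu \ge \mu$ in $P_k$, the effective divisor $\sum_{G \neq 0, V} (m_\nu(G) - m_\mu(G)) D_G$ defines an inclusion $L_\nu \subseteq L_\mu$. This spans $\Hom(L_\nu, L_\mu)$ by Theorem~\ref{thm:main}(2), and these inclusions are closed under composition. So $\cA_k$ is generated by a strong exceptional collection whose endomorphism algebra is the incidence algebra. By \cite[Theorem 6.2]{Bon89}, the functor $\mathrm{R}\Hom(\bigoplus_{\mu \in P_k} L_\mu, -)$ is an equivalence from $\cA_k$ to $\Db(\rep P_k)$.
\end{proof}

The poset $P_k$ depends only on the lattice $\cL$ and its rank function. Over a fixed field, the blocks $\cA_k$ of a hyperplane arrangement are therefore invariants of its matroid. Only the extensions between different blocks can depend on the realization.

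The rank of $K_0(\cA_k)$ is $|P_k|$, which for a hyperplane arrangement is the rank of the degree $k$ part of the Chow ring. The symmetry of these numbers also lifts.

\begin{corollary}\label{cor:duality}
The category $\cA_{r-1-k}$ is equivalent to the opposite of $\cA_k$. Consequently, the posets $P_{r-1-k}$ and $P_k^{\mathrm{op}}$ have derived equivalent incidence algebras.
\end{corollary}

\begin{proof}
Let $\kappa(G) = \rk(G) - 1$ for $G \neq 0$. The map $m \mapsto \kappa - m$ is an involution on admissible functions which exchanges degrees $k$ and $r - 1 - k$. By Proposition~\ref{prop:straighten}, $\cA_k$ is generated by the $L(m)$ with $m$ admissible of degree $k$. So the anti-equivalence $\mathcal{E} \mapsto \mathcal{E}^{\vee} \otimes L(\kappa)$ carries $\cA_k$ onto $\cA_{r-1-k}$. The second statement follows from Corollary~\ref{cor:sod}, since linear duality identifies $(\rep P)^{\mathrm{op}}$ with $\rep(P^{\mathrm{op}})$.
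\end{proof}

\begin{remark}
These posets are usually not isomorphic. In Example~\ref{ex:P3}, let $Q$ be the poset of points and lines under inclusion. Then $P_1$ is $Q$ with a minimum adjoined, while $P_2^{\mathrm{op}}$ is $Q$ with a maximum adjoined.
\end{remark}

\section{Strong exceptional collections}\label{sec:strong}

Let $\pi \colon X \to \PP^d$ be the blow-up of $N$ distinct points $p_1, \dotsc, p_N$ on a line $\ell$, where $d \ge 4$. This is the wonderful variety of the arrangement whose flats are $0$, $V$, and the spaces of linear forms vanishing at each $p_i$. Write $H$ for the hyperplane class and $E_1, \dotsc, E_N$ for the exceptional divisors.

\begin{lemma}\label{lem:collinear}
Let $D = aH - \sum_i b_i E_i$.
\begin{enumerate}
\item If $H^1(X, \cO(D)) = 0$, then $\sum_i \max(b_i, 0) \le \max(a + 1, 0)$.
\item If $a \ge d + 1$ and $H^d(X, \cO(-D)) = 0$, then $b_i \ge a - 1$ for some $i$.
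\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi_* \cO(D) = \mathcal{I}_Z(a)$, where $\mathcal{I}_Z$ is the product of the ideals $\mathfrak{m}_{p_i}^{b_i}$ with $b_i > 0$. The Leray spectral sequence embeds $H^1(\PP^d, \mathcal{I}_Z(a))$ in $H^1(X, \cO(D))$. If the latter vanishes, then $H^0(\PP^d, \cO(a))$ surjects onto $H^0(\cO_Z(a))$, and hence onto $H^0(\cO_{Z \cap \ell}(a))$. This last space has dimension $\sum_i \max(b_i, 0)$, and the surjection factors through $H^0(\ell, \cO(a))$. This proves (1).

For (2), suppose that $b_i \le a - 2$ for all $i$. Since $K_X = -(d+1)H + (d-1)\sum_i E_i$, we have
$$K_X + D = (a - d - 1)\Big(H - \sum_i E_i\Big) + \sum_i (a - 2 - b_i) E_i.$$
The class $H - \sum_i E_i$ is effective because there is a hyperplane containing $\ell$. So $K_X + D$ is effective, and Serre duality gives $H^d(X, \cO(-D)) \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notstrong}]
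Suppose that the line bundles $\cO(C_t)$ form a full strong exceptional collection, and write $C_t = a_t H - \sum_i b_{t,i} E_i$. No difference $C_t - C_{t'}$ has higher cohomology. Choose indices $u$ and $v$ such that $a_u \le a_t \le a_v$ for all $t$. Lemma~\ref{lem:collinear}(1), applied to $C_u - C_t$ and to $C_t - C_v$, gives
\begin{equation}\label{eq:range}
b_{u,i} - 1 \le b_{t,i} \le b_{v,i} + 1 \quad \text{for all } t \text{ and } i.
\end{equation}

The restriction map $K_0(X) \to K_0(E_i) \cong \ZZ^d$ is surjective, because $\cO(-bE_i)$ restricts to $\cO(b)$ on $E_i \cong \PP^{d-1}$. A full collection spans $K_0(X)$, and $\cO(C_t)$ restricts to $\cO(b_{t,i})$. So, for each $i$, the numbers $b_{t,i}$ take at least $d$ distinct values. By \eqref{eq:range}, we get $b_{v,i} - b_{u,i} \ge d - 3 \ge 1$.

Write $C_v - C_u = aH - \sum_i b_i E_i$, so that $a \ge 0$ and every $b_i$ is positive. Lemma~\ref{lem:collinear}(1) gives $N \le \sum_i b_i \le a + 1$, so $a \ge d + 1$. By Lemma~\ref{lem:collinear}(2), some $b_i$ is at least $a - 1$. But then $\sum_i b_i \ge (a - 1) + (N - 1) > a + 1$, a contradiction.
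\end{proof}

\end{document}
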